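# A short proof of quasipolynomiality for components of symmetric wide-matrix varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma, Eggermont and Farooq proved that for a symmetric chain of schemes $X_n$ of $c\times n$ matrices over a Noetherian ring, the number of $S_n$-orbits of irreducible components of $X_n$ is eventually a quasipolynomial in $n$. We give a short proof of the full theorem from textbook commutative algebra. We encode the components by words in a finite alphabet. Containment between the varieties of two words survives the deletion of a position from both, so by Dickson's lemma it is described by finitely many linear inequalities. The orbit count then reduces to Hilbert functions.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Fix $c\in\mathbb N$, and let $x_j=(x_{1j},\dots,x_{cj})$ denote a column of $c$ variables. For a commutative ring $K$, put $A_n=K[x_1,\dots,x_n]$, so that $A_0=K$. For $f\in A_m$ and an injection $\pi:[m]\to[n]$, we call
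$$\pi f=f(x_{\pi(1)},\dots,x_{\pi(m)})\in A_n$$
a *copy* of $f$.

A *chain* over $K$ is a sequence $I=(I_n)_{n\ge 0}$ of ideals $I_n\subseteq A_n$ such that $\pi I_m\subseteq I_n$ for every injection $\pi:[m]\to[n]$. Equivalently, each $I_n$ is $S_n$-stable and $I_n\subseteq I_{n+1}$. Let $\operatorname{Min}(I_n)$ be the set of primes minimal over $I_n$. These correspond to the irreducible components of $X_n=\operatorname{Spec}(A_n/I_n)$, and $S_n$ permutes them.

A function on $\mathbb N$ is *eventually quasipolynomial* if, for some $N\geq 1$ and all large $n$, it is given by a polynomial on each residue class modulo $N$.

**Theorem 1** (Draisma–Eggermont–Farooq [DEF, Main Theorem]). *For every chain $I$ over a Noetherian ring $K$, the function $n\mapsto|\operatorname{Min}(I_n)/S_n|$ is eventually quasipolynomial.*

This includes the formulation for width-one $\mathbf{FI}^{\mathrm{op}}$-schemes of finite type. Indeed, an $\mathbf{FI}$-algebra $B$ that is finitely generated in width at most one is presented by a chain over the Noetherian ring $B(\emptyset)$.

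### Previous work

To my knowledge, the only previous proof of Theorem 1 is the one in [DEF]. Its geometric part uses Noetherianity up to symmetry (due to Cohen, Aschenbrenner–Hillar and Hillar–Sullivant), a Shift Theorem, generic freeness, and Galois actions on components. Its combinatorial part develops three successive models: elementary model functors, model functors and pre-component functors. The hardest step extracts finite groupoids from a model functor and counts their orbits on lattice points. Further geometric arguments then verify the axioms of these models.

For chains of squarefree monomial ideals, Almousa, Bruegge, Juhnke-Kubitzke, Nagel and Pevzner [ABJNP] showed by other methods that the count is eventually a polynomial.

### What is new

The contribution of this paper is a much shorter proof of Theorem 1. It has two independent steps.

1. **Components are given by words** (Proposition 2). Every minimal prime of every $I_n$ is the ideal of a product of varieties taken from one finite list. We allow a prime to have many such descriptions, and we allow products that are not components. This weak statement follows from a single minimal-counterexample argument.
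2. **Redundancy is described by linear inequalities** (Proposition 5). For a *pair* of words, we record how often each pair of letters occurs in the same position. The tables of the pairs related by containment form a downward closed set. This one set detects both repeated primes and non-minimal primes.

The second step is the main new idea. It lets us count the components without determining which words give the same one, and so it replaces the three combinatorial models, the Galois theory and the groupoids. We also need neither Noetherianity up to symmetry nor generic freeness. No result of [DEF] is used.

Several ideas are borrowed. Inverting a leading coefficient to enlarge a set of leading monomials comes from the proof of the Shift Theorem in [DEF, §3]. Kummer and Riener [KR] describe invariant primes by products over a larger field. Nathanson and Ruzsa [NR] combine lexicographically least representatives with Dickson's lemma to count sumsets. Pouzet and Thiéry [PT] prove a relative of Proposition 5 for profiles of relational structures. Lemma 4 is a known special case of counting in Presburger arithmetic [GS, W], and we prove it directly.

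### Standard facts used

Besides basic properties of Noetherian rings, localisation and minimal primes, we use only the following.

* **Dickson's lemma.** Every subset of $\mathbb N^k$ has finitely many minimal elements in the componentwise order. Hence upward closed subsets of $\mathbb N^k$ satisfy the ascending chain condition.
* **The Nullstellensatz.** Let $\mathfrak b$ be an ideal in a polynomial ring in finitely many variables over a field $L$. A polynomial in that ring that vanishes at all zeros of $\mathfrak b$ over $\overline L$ lies in $\sqrt{\mathfrak b}$.
* **Products.** Over an algebraically closed field, a product of irreducible varieties is irreducible.
* **The Hilbert–Serre theorem** [AM, Theorem 11.1]. Let a commutative graded $\mathbb Q$-algebra be generated by homogeneous elements of positive degrees $d_1,\dots,d_l$. The Hilbert series of a finitely generated $\mathbb N$-graded module over it is a polynomial divided by $\prod_i(1-t^{d_i})$. Hence the Hilbert function of the module is eventually quasipolynomial.

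## 2. Components are given by words

A *palette* over $K$ is a pair $(F,\mathcal V)$. Here $F$ is an algebraically closed field with a homomorphism $K\to F$, not necessarily injective, and $\mathcal V$ is a finite set of irreducible (hence nonempty) closed subsets of $F^c$.

A *box* of the palette is a product
$$V_1\times\dots\times V_n\subseteq (F^c)^n,\qquad V_j\in\mathcal V .$$
For $n=0$ this is a point. The *ideal of the box* is the set of $f\in A_n$ whose image in $F[x_1,\dots,x_n]$ vanishes on the box. It is prime, because the box is irreducible.

Call a set of prime ideals of the rings $A_0,A_1,\dots$ *tame* if there are finitely many palettes such that each of the primes is the ideal of a box of one of them. Tameness is preserved under subsets and finite unions. It is also preserved under adding all $S_n$-translates, since the factors of a box may be permuted. Call a chain $I$ *tame* if $\operatorname{Min}(I):=\bigsqcup_n\operatorname{Min}(I_n)$ is tame.

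**Proposition 2.** *Every chain over a Noetherian ring is tame.*

Fix a monomial order on $\mathbb N^c$. For a chain $I$, put
$$M(I)=\{\alpha\in\mathbb N^c:\ I_1\text{ contains a monic polynomial }x_1^\alpha+\text{lower terms}\}.$$
This set is upward closed. The induction will enlarge it by moving some columns into the ring of constants, as follows.

**Lemma 3.** *Let $I$ be a chain over $K$, let $s\in\mathbb N$, and let $K'$ be an $A_s$-algebra. Let $I'_n$ be the ideal generated by the image of $I_{s+n}$ under the natural map*
$$\varphi_n:A_{s+n}\to K'[x_{s+1},\dots,x_{s+n}].$$
*After renumbering the columns, $I'$ is a chain over $K'$, and $M(I')\supseteq M(I)$. If $I'$ is tame, then so is the set*
$$\{\varphi_n^{-1}(Q):\ n\in\mathbb N,\ Q\in\operatorname{Min}(I'_n)\}.$$

*Proof.* The chain property follows from that of $I$, applied to injections that fix $[s]$ pointwise. If $g(x_1)\in I_1$, then $g(x_{s+1})\in I_{s+1}$, so $M(I')\supseteq M(I)$.

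Let $(F,\mathcal V)$ be a palette over $K'$, and let $p_1,\dots,p_s\in F^c$ be the images of $x_1,\dots,x_s$ under $A_s\to K'\to F$. If $Q$ is the ideal of $V_1\times\dots\times V_n$, then $\varphi_n^{-1}(Q)$ is the ideal of
$$\{p_1\}\times\dots\times\{p_s\}\times V_1\times\dots\times V_n .$$
So it suffices to add these $s$ points to each palette and regard it as a palette over $K$. ∎

We use the lemma for quotients and localisations. By the usual correspondence of primes:

* if $s=0$ and $K'=K/\mathfrak a$, the set in the lemma includes every $P\in\operatorname{Min}(I)$ that contains $\mathfrak a$;
* if $K'=A_s[1/h]$, it includes every $P\in\operatorname{Min}(I_n)$ with $n\ge s$ and $h\notin P$.

*Proof of Proposition 2.* Suppose the proposition is false. By Dickson's lemma we may choose, among all non-tame chains over all Noetherian rings, a chain $I$ for which $M:=M(I)$ is maximal. Let $K$ be its base ring. Choose an ideal $\mathfrak a\subseteq K$ that is maximal among those for which the induced chain over $K/\mathfrak a$ is not tame, and replace $K$ by $K/\mathfrak a$. This cannot shrink $M$, so it leaves $M$ unchanged. By these choices and Lemma 3:

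**(a)** Every chain $J$ over a Noetherian ring with $M(J)\supsetneq M$ is tame.

**(b)** For each nonzero $a\in K$, the set $\{P\in\operatorname{Min}(I):a\in P\}$ is tame.

The ring $K$ is a domain. It is nonzero because $\operatorname{Min}(I)\neq\emptyset$. If $ab=0$ with $a,b\ne0$, then every prime would contain $a$ or $b$, and (b) would make $I$ tame.

Let $E_n\subseteq A_n$ be the $K$-span of the monomials $x_1^{\beta_1}\cdots x_n^{\beta_n}$ with all $\beta_j\notin M$. In particular, $E_0=K$.

**Case 1: $I_n\cap E_n=0$ for all $n\geq 0$.**

Let $I_n^\circ\subseteq I_n$ be the ideal generated by the copies of elements of $I_1$. Division by monic polynomials gives $A_1=I_1+E_1$. Applying this in each column gives $A_n=I_n^\circ+E_n$. Since $I_n\cap E_n=0$, it follows that $I_n=I_n^\circ$ and that $A_n/I_n\cong E_n$ is a free $K$-module.

Let $F$ be an algebraic closure of the fraction field of $K$. Let $Z\subseteq F^c$ be the zero set of $I_1$, and let $\mathcal V$ be the set of irreducible components of $Z$. The zero set of $I_n=I_n^\circ$ is $Z^n$, which is the union of the boxes of $(F,\mathcal V)$ with $n$ factors.

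Let $P\in\operatorname{Min}(I_n)$. The elements of $P$ are zero-divisors on $A_n/I_n$, which is free over the domain $K$, so $P\cap K=0$. Suppose $f\in A_n$ vanishes on $Z^n$. By the Nullstellensatz and clearing denominators, $af^r\in I_n\subseteq P$ for some $r\geq 1$ and some nonzero $a\in K$. Hence $f\in P$.

Thus $P$ contains the intersection of the ideals of these finitely many boxes, and so it contains one of them. That ideal is a prime containing $I_n$, so it equals $P$. Therefore $I$ is tame, a contradiction.

**Case 2: there is a nonzero $f_m\in I_m\cap E_m$ for some $m\ge0$.**

Take leading coefficients one column at a time. That is, for $s=m-1,\dots,0$, define $f_s\in A_s$ and $\alpha_s\in\mathbb N^c$ by
$$f_{s+1}=f_s\,x_{s+1}^{\alpha_s}+\text{terms lower in }x_{s+1},\qquad f_s\neq0 .$$
Then $f_s\in E_s$ and $\alpha_s\notin M$, and $f_0$ is a nonzero element of $K$.

For $0\le s<m$, let $\mathcal P_s$ be the set of all $P\in\operatorname{Min}(I_n)$, for all $n\ge s$, that contain every copy of $f_{s+1}$ in $A_n$ but do not contain $f_s$. We claim that $\mathcal P_s$ is tame.

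Let $J$ be the chain obtained from $I$ by adding all copies of $f_{s+1}$ as generators. Then $\mathcal P_s\subseteq\operatorname{Min}(J)$. Apply Lemma 3 to $J$ and the Noetherian ring $K'=A_s[1/f_s]$. The ideal $J'_1$ contains $f_{s+1}/f_s$, which is monic with leading exponent $\alpha_s$. Hence $M(J')\supseteq M\cup\{\alpha_s\}\supsetneq M$. So $J'$ is tame by (a), and $\mathcal P_s$ is tame by Lemma 3.

Now take any $P\in\operatorname{Min}(I_n)$. It contains every copy of $f_m$ in $A_n$, vacuously so if $n<m$. Let $r$ be least such that $P$ contains every copy of $f_r$ in $A_n$. If $r=0$, then $f_0\in P$. If $r>0$, then some copy of $f_{r-1}$ lies outside $P$, so an $S_n$-translate of $P$ lies in $\mathcal P_{r-1}$.

By (b) and the claim, $\operatorname{Min}(I)$ is therefore a union of $m+1$ tame sets. This is again a contradiction. ∎

## 3. Counting words

For $u\in\mathbb N^k$, let $|u|$ be the sum of its entries. For $U\subseteq\mathbb N^k$, put
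$$h_U(n)=\#\{u\in U:|u|=n\}.$$
Call a subset of $\mathbb N^r$ *polyhedral* if it is defined by a finite Boolean combination of inequalities $\ell(y)\ge b$, where $\ell$ is an integer linear form and $b\in\mathbb Z$.

**Lemma 4.** *If $\Phi\subseteq\mathbb N^r$ is polyhedral and $\rho:\mathbb N^r\to\mathbb N^k$ is additive, then $h_{\rho(\Phi)}$ is eventually quasipolynomial.*

*Proof.* The negation of $\ell(y)\ge b$ is $-\ell(y)\ge 1-b$. So $\Phi$ is a finite union of solution sets of systems of inequalities. After introducing slack variables, $\rho(\Phi)$ is a finite union of sets of the form
$$U=\{u\in\mathbb N^k:\ Bu+B'z=b\text{ for some }z\in\mathbb N^e\},$$
where $B,B'$ are integer matrices and $b$ is an integer vector. The intersection of two such sets has the same form: impose both systems, with separate variables $z$. By inclusion–exclusion, it suffices to treat a single such $U$.

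Let $Y\subseteq\mathbb N^{k+e}$ be the set of solutions $(u,z)$, and let $Y_0\subseteq\mathbb N^{k+e}$ be the set of nonzero solutions of $Bu+B'z=0$. If $y\ge y'$ are distinct and lie both in $Y$ or both in $Y_0$, then $y-y'\in Y_0$. By induction on $|y|$, the elements of $Y$ are therefore exactly the sums of one minimal element of $Y$ and any number of minimal elements of $Y_0$. Both sets of minimal elements are finite by Dickson's lemma. Projecting to $\mathbb N^k$ gives
$$U=U_0+\mathbb Nq_1+\dots+\mathbb Nq_l$$
for a finite set $U_0$ and nonzero vectors $q_i\in\mathbb N^k$.

Hence the span of the monomials $t^u$, $u\in U$, in $\mathbb Q[t_1,\dots,t_k]$ is a finitely generated graded module over $\mathbb Q[t^{q_1},\dots,t^{q_l}]$. Its Hilbert function is $h_U$, so the Hilbert–Serre theorem applies. ∎

We view a word $w\in\Sigma^n$ as a map $[n]\to\Sigma$. For an injection $\pi:[m]\to[n]$, the word $w\circ\pi$ is obtained from $w$ by deleting and permuting positions.

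**Proposition 5.** *Let $\Sigma$ be a finite set. For each $n\ge1$, let $\preceq$ be a reflexive and transitive relation on a subset $W_n\subseteq\Sigma^n$. Assume that for every injection $\pi:[m]\to[n]$ with $m\ge1$,*
$$v\preceq w\text{ in }W_n\quad\Longrightarrow\quad v\circ\pi,\ w\circ\pi\in W_m\ \text{ and }\ v\circ\pi\preceq w\circ\pi. \tag{H}$$
*Write $v\sim w$ if $v\preceq w\preceq v$. Then the number of $S_n$-orbits of minimal elements of the poset $W_n/{\sim}$ is eventually quasipolynomial.*

*Proof.* By (H), the group $S_n$ acts on $W_n/{\sim}$ by poset automorphisms.

The *content* $\gamma(w)\in\mathbb N^\Sigma$ of a word $w$ records how often each letter occurs. It determines $w$ up to permutation. The *table* $T(w,v)\in\mathbb N^{\Sigma\times\Sigma}$ of two words of equal length is given by
$$T(w,v)_{ab}=\#\{j:\ w_j=a,\ v_j=b\}.$$
It determines the pair $(w,v)$ up to simultaneous permutation, and its transpose is $T(v,w)$. Let $\rho$ be the map that sends a matrix to its vector of row sums, so that $\rho(T(w,v))=\gamma(w)$. Put
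$$D=\{0\}\cup\{T(w,v):\ n\geq 1,\ v\preceq w\text{ in }W_n\}.$$
By (H) for permutations, $v,w\in W_n$ satisfy $v\preceq w$ if and only if $T(w,v)\in D$.

Lowering an entry of a table by one amounts to deleting a position from both words. So, by (H), **the set $D$ is downward closed.** By Dickson's lemma, $D$ is defined by finitely many conditions $T\not\ge T_i$, where the $T_i$ are the minimal elements of its complement. Thus $D$ is polyhedral.

Fix a lexicographic order on $\mathbb N^\Sigma$. Lexicographic comparison is a Boolean combination of linear inequalities, so
$$D'=\{T\in D:\ T^{\top}\notin D\ \text{ or }\ \rho(T^{\top})<_{\rm lex}\rho(T)\}$$
is also polyhedral.

Call $w\in W_n$ *redundant* if there is a $v\preceq w$ such that $w\not\preceq v$ or $\gamma(v)<_{\rm lex}\gamma(w)$. This property is $S_n$-invariant, so it depends only on $\gamma(w)$. Among the vectors with sum $n\ge1$, those in $\rho(D)$ are the contents of the words in $W_n$, and those in $\rho(D')$ are the contents of the redundant words.

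For a class $C\in W_n/{\sim}$, let $\mu(C)$ be the lexicographically least content of a word in $C$. A word is not redundant exactly when its class $C$ is minimal and its content is $\mu(C)$. So the vectors with sum $n$ in $\rho(D)\setminus\rho(D')$ are exactly the values of $\mu$ on minimal classes.

Finally, $\mu(C)=\mu(C')$ if and only if $C$ and $C'$ lie in the same $S_n$-orbit. Indeed, permutations preserve contents, and two words with the same content differ by a permutation. The number of orbits of minimal classes is therefore
$$h_{\rho(D)}(n)-h_{\rho(D')}(n),$$
which is eventually quasipolynomial by Lemma 4. ∎

## 4. Proof of Theorem 1

By Proposition 2, there are finitely many palettes $(F_i,\mathcal V_i)$ whose boxes give all of $\operatorname{Min}(I)$. Let $\Sigma$ be the disjoint union of the sets $\mathcal V_i$. For a word $w\in\Sigma^n$, $n\ge1$, whose letters all come from one palette, let $P_w\subseteq A_n$ be the ideal of the box $w_1\times\dots\times w_n$. Let $W_n$ be the set of such words with $P_w\supseteq I_n$, and define
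$$v\preceq w\iff P_v\subseteq P_w .$$
Here $v$ and $w$ may come from different palettes.

Let $\pi:[m]\to[n]$ be an injection with $m\geq 1$. The factors of a box are nonempty, so the map $(p_1,\dots,p_n)\mapsto(p_{\pi(1)},\dots,p_{\pi(m)})$ sends the box of $w$ *onto* the box of $w\circ\pi$. Hence
$$P_{w\circ\pi}=\{f\in A_m:\ \pi f\in P_w\}. \tag{1}$$
Together with $\pi I_m\subseteq I_n$, this gives (H).

The map $w\mapsto P_w$ identifies $W_n/{\sim}$ with a set of primes over $I_n$, ordered by inclusion. This set includes all of $\operatorname{Min}(I_n)$, so its minimal elements are exactly the members of $\operatorname{Min}(I_n)$. By (1), $P_{w\circ\sigma}=\sigma^{-1}P_w$ for $\sigma\in S_n$, so the identification respects orbits. The theorem now follows from Proposition 5. ∎

## 5. Two illustrations

**An example with a period.** Take $K=\mathbb C$, $c=1$, $d\geq 1$ and $I_n=(x_i^d-x_j^d: i,j\in[n])$, as in [DEF, §1.2]. One palette suffices. Its field is $\overline{\mathbb C(t)}$ and its varieties are the $d$ points $\zeta^at$, where $\zeta=e^{2\pi i/d}$ and $a\in\mathbb Z/d$.

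The prime $P_w$ is the ideal of the line spanned by $(\zeta^{w_1},\dots,\zeta^{w_n})$, so $v\preceq w$ exactly when $v-w$ is constant. Thus $D$ consists of the matrices supported on a single cyclic diagonal. The set $\rho(D)\setminus\rho(D')$ consists of the vectors in $\mathbb N^d$ that are lexicographically least among their cyclic shifts. For $d=2$ this gives $\lfloor n/2\rfloor+1$ orbits.

**Linear codes.** Proposition 5 also gives the theorem on codes in [DEF, §1.2], which is proved there with model functors. Consider a family of $r$-dimensional linear codes over $\mathbb F_q$ that is closed under isomorphism and under deleting a coordinate whenever this preserves the dimension. Isomorphisms may permute coordinates, scale them, and apply a field automorphism.

Take $\Sigma=\mathbb F_q^r$, so that words are matrices. Let $W_n$ consist of all words $w\circ\pi$ of length $n$, where $w$ is a generator matrix of a code in the family and $\pi$ is an injection. Let $\preceq$ be equivalence under row operations, column scalings and field automorphisms. Every class is then minimal.

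Condition (H) holds for the sets $W_n$, and also for their subsets of matrices of rank less than $r$. The difference of the two orbit counts is the number of isomorphism classes of length-$n$ codes in the family. This number is therefore eventually quasipolynomial.
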